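# A short proof that sequence algebras have no finite axiomatization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batz, Kaminski, Kehrer, Klein, Schmid and Urbat (LICS 2026) proved that the quasiequational theory of head and shift on infinite sequences has no finite axiomatization. Their proof normalizes the axioms and analyses a derivation of minimal height. We replace it with a half-page argument whose only construction is a cycle with one extra point. We then give a short proof of the corresponding statement for the full signature of their algebra of iterative constructions. In that signature, no sound set of finitary axioms in a bounded number of variables is complete.

## 1. Statements and previous work

A *quasiequation* is an implication
$$u_1=v_1,\ \dots,\ u_k=v_k\ \Longrightarrow\ u=v$$
between equations of terms, with $k\ge 0$. All quasiequations in this paper are finitary, meaning that they have finitely many premises. An algebra *satisfies* a quasiequation if it is true under every assignment of the variables. Its *subterms* are the subterms of $u_1,v_1,\dots,u_k,v_k,u,v$.

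A quasiequation is *derivable* from a set $\mathsf{Ax}$ of quasiequations if its conclusion can be obtained from its premises by finitely many applications of reflexivity, symmetry, transitivity, congruence and substitution instances of members of $\mathsf{Ax}$.

We consider two classes of algebras, both from [1].

A **discrete sequence algebra** is the set $A^\omega$ of sequences over a set $A$, with the operations *head* and *shift*:
$$(ha)(t)=a(0),\qquad (sa)(t)=a(t+1).$$

A **sequence algebra** has carrier $L^\omega$, where $L$ is a lattice in which every countable subset has a supremum and an infimum. Each symbol $F$ from a fixed set of function symbols is interpreted as a monotone map $L\to L$. The operations are $h$, $s$, the pointwise operations $\bot,\top,\vee,\wedge$, and
$$(\Diamond a)(t)=\sup_{r\ge t}a(r),\qquad (\Box a)(t)=\inf_{r\ge t}a(r),$$
$$(Fa)(t)=F(a(t)),\qquad (F^*a)(t)=F^t(a(t)).$$

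Relative to either class, a quasiequation in its signature is *valid* if every algebra of the class satisfies it. A set $\mathsf{Ax}$ is *sound* if its members are valid, and *complete* if every valid quasiequation is derivable from it.

The Incompleteness Theorem of [1, Section 6.1] reads as follows.

**Theorem 1** (Batz et al.). *No finite set of quasiequations in $h$ and $s$ is sound and complete for discrete sequence algebras.*

The only earlier proof I know is in Appendix G of the extended version of [1]. It establishes four lemmas and three propositions about derivability and elimination of variables. From these it obtains a five-step normalization theorem for axiom systems. It ends with an analysis of a derivation of minimal height, in six cases with further subcases.

**What is new.** Section 3 proves Theorem 1 by a finite countermodel. We keep the underivable quasiequations chosen in [1], but need no elimination of variables, normal forms or analysis of derivations.

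The abstract of [1] also asserts that sequence algebras themselves have no finite finitary axiomatization. The proof there treats only axioms in $h$ and $s$. The passage to the full signature is not automatic, because the quasiequations used for Theorem 1 all follow from finitely many axioms once lattice operations are available (Section 5). Section 4 proves the assertion in the following stronger form, which to my knowledge is new.

**Theorem 2.** *For every $n\ge2$ there is a quasiequation in $n$ variables that is valid for sequence algebras but is not derivable from the set of all valid quasiequations in fewer than $n$ variables. In particular, no finite set of quasiequations is sound and complete for sequence algebras.*

The set of function symbols in Theorem 2 may be empty, finite or infinite.

Both proofs use the classical method of local embeddings; see Mal'cev [2] and Gorbunov [3]. No result from these books or from [1] is assumed.

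## 2. Two standard observations

First, *an algebra that satisfies $\mathsf{Ax}$ satisfies every quasiequation derivable from $\mathsf{Ax}$*. Indeed, each step of a derivation preserves truth under a fixed assignment. To prove incompleteness, it therefore suffices to find a model of $\mathsf{Ax}$ in which some valid quasiequation fails.

Second, the truth of a quasiequation depends only on the values of its subterms. Let $B$ and $M$ be algebras of the same signature, and let $S\subseteq B$. Call $e\colon S\to M$ a *partial embedding* if it is injective and preserves each operation whenever the arguments and the result lie in $S$.

**Lemma 3.** *Suppose that $M$ satisfies $q$. Let $\alpha$ be an assignment in $B$, and let $S\subseteq B$ contain the values under $\alpha$ of all subterms of $q$. If there is a partial embedding $e\colon S\to M$, then $q$ is true under $\alpha$.*

*Proof.* Assign $e(\alpha(x))\in M$ to each variable $x$ of $q$. By induction, each subterm $u$ of $q$ has value $e(\alpha(u))$. Since $e$ is injective, each equation of $q$ has the same truth value under the two assignments. ∎

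## 3. Proof of Theorem 1

Let $\mathsf{Ax}$ be finite and sound. Choose $N\ge2$ such that every axiom has fewer than $N$ subterms. As in [1], consider
$$Q_N:\qquad s^Nx=x,\quad hs^ix=hs^{i+1}x\ \ (0\le i<N)\quad\Longrightarrow\quad sx=x.$$
This is valid, since a sequence of period $N$ whose first $N$ entries agree is constant.

Define an algebra $C_N=(\mathbb Z/N\mathbb Z)\cup\{*\}$ by
$$s(i)=i-1,\qquad s(*)=*,\qquad h(c)=*\ \text{ for all }c\in C_N.$$
Taking $x=0$ makes the premises of $Q_N$ true and its conclusion false. It remains to show that $C_N$ satisfies $\mathsf{Ax}$.

Fix an axiom and an assignment in $C_N$. The axiom has fewer than $N$ subterms, so some residue $r$ is not the value of any of them. Put $S=C_N\setminus\{r\}$, and define $e\colon S\to\{0,1\}^\omega$ by
$$e(*)=000\cdots,\qquad e(r+i)=\underbrace{0\cdots0}_{i}\,1\,000\cdots\quad(1\le i<N).$$

- The map $e$ is injective.
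- It preserves $h$, because every sequence in its image begins with $0$.
- It preserves $s$ at $*$, and at $r+i$ for $2\le i<N$, because shifting deletes one leading zero. At $r+1$ there is nothing to check, since $s(r+1)=r\notin S$.

So $e$ is a partial embedding. The axiom holds in $\{0,1\}^\omega$ by soundness, so by Lemma 3 it is true under the given assignment.

Thus $C_N$ satisfies $\mathsf{Ax}$ but not $Q_N$, and $\mathsf{Ax}$ is incomplete. ∎

## 4. Proof of Theorem 2

Fix $n\ge2$. We write $u\le v$ for the equation $u\vee v=v$. The indices $i,j$ range over $\{0,\dots,n\}$.

### 4.1 A valid quasiequation

Take variables $x_1,\dots,x_n$, and let $x_0$ stand for $\top$ and $x_{n+1}$ for $\bot$. For a term $u$, put
$$p_j(u)=(u\wedge sx_j)\vee sx_{j+1}.$$
Let $R_n$ be the quasiequation with conclusion $x_1\le x_2$ and premises

- (a) $hx_j=\bot$, for all odd $j$;
- (b) $p_j(x_i)\le p_j(x_{i+1})$, for all even $i$ and odd $j$.

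To see that $R_n$ is valid, suppose that its premises hold in a sequence algebra. We show by induction on $t$ that
$$x_j(t)\le x_{j+1}(t)\qquad\text{for all odd }j.$$
For $t=0$ this follows from (a). Assume it for $t$, and fix an odd $j$. The inequality $p_j(x_i)(t)\le p_j(x_{i+1})(t)$ holds for even $i$ by (b). It holds for odd $i$ by the induction hypothesis and monotonicity of $\wedge$ and $\vee$. Chaining these inequalities for $i=0,\dots,n$ gives
$$x_j(t+1)\ \le\ p_j(\top)(t)\ \le\ p_j(\bot)(t)\ =\ x_{j+1}(t+1).$$
This completes the induction. The case $j=1$ is the conclusion of $R_n$.

### 4.2 An algebra in which it fails

Let $W$ be the set of infinite words $w=w_0w_1\cdots$ over $\{0,\dots,n\}$ whose letters are *all even or all odd*. Order $W$ letter by letter. Let $\sigma\colon W\to W$ delete the first letter, and write $\bar c$ for the constant word $ccc\cdots$.

Let $B_n$ be the set of monotone functions $f\colon W\to\{0,1\}$ that depend on only finitely many positions. The lattice operations are pointwise, and
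$$sf=f\circ\sigma,\qquad Ff=F^*f=f.$$
The remaining operations return constant functions:
$$hf\equiv f(\bar0),\qquad \Diamond f\equiv\max f,\qquad \Box f\equiv\min f.$$
The set $B_n$ is closed under all these operations.

Interpret $x_i$ as the indicator function of the condition $w_0\ge i$. This agrees with the conventions $x_0=\top$ and $x_{n+1}=\bot$.

Premise (a) holds because $x_j(\bar0)=0$ for $j\ge1$. If (b) failed at a word $w$, we would have
$$x_i(w)=sx_j(w)=1,\qquad x_{i+1}(w)=sx_{j+1}(w)=0.$$
These say that $w_0=i$ and $w_1=j$, which is impossible because $i$ is even and $j$ is odd. The conclusion $x_1\le x_2$ fails at $\bar1$. So $B_n$ does not satisfy $R_n$.

### 4.3 Valid quasiequations in fewer variables hold

Let $q$ be a valid quasiequation in fewer than $n$ variables. Fix an assignment in $B_n$, and let $S$ be the finite set of values of the subterms of $q$. Let $M$ be the sequence algebra $\{0,1\}^\omega$ in which every function symbol denotes the identity. By Lemma 3, it suffices to find a partial embedding $S\to M$.

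For $w,w'\in W$, write $w\sim w'$ if $f(w)=f(w')$ for all $f\in S$. Since $S$ is finite, this equivalence has finitely many classes, and there is a $d\ge1$ such that any two words with the same first $d$ letters are equivalent.

**Step 1: an even and an odd constant word are equivalent.** The chain $\bar0<\bar1<\dots<\bar n$ has $n$ steps, and a monotone function to $\{0,1\}$ changes value at no more than one of them. As $q$ has fewer than $n$ variables, there is a $c<n$ such that
$$f(\bar c)=f(\overline{c+1})$$
for every function $f$ assigned to a variable of $q$.

The functions with this property include the constant functions and are closed under $\wedge$ and $\vee$. They are closed under $s$, because $\sigma$ fixes constant words. So they form a subalgebra of $B_n$, which contains $S$. Hence $\bar c\sim\overline{c+1}$.

**Step 2: a walk through all classes.** Make $W$ a directed graph, with an edge $w\to w'$ whenever $\sigma w\sim w'$. If $w$ and $w'$ have the same parity, the concatenation $z=w_1\cdots w_d\,w'$ lies in $W$ and satisfies $\sigma w\sim z$. Therefore
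$$w\to z\to\sigma z\to\cdots\to\sigma^dz=w'.$$
By Step 1, there are edges in both directions between $\bar c$ and $\overline{c+1}$, which have opposite parities. So every word can be reached from every word.

By cycling through representatives of the finitely many classes, we obtain an infinite walk
$$\bar0=v_0\to v_1\to v_2\to\cdots$$
that visits every class infinitely often. (Such walks are a standard device for building models in temporal logic; see [4].)

**Step 3: the embedding.** For $f\in S$, put $e(f)(t)=f(v_t)$.

- The map $e$ is injective, because the walk visits every class.
- It preserves $\bot,\top,\wedge,\vee$, which are pointwise in both algebras.
- It preserves $F$ and $F^*$, which are the identity in both algebras.
- It preserves $h$, because $v_0=\bar0$.
- It preserves $s$, because $\sigma v_t\sim v_{t+1}$ gives $(sf)(v_t)=f(v_{t+1})$ for $f\in S$.
- It preserves $\Diamond$ and $\Box$. Every tail of the walk visits every class, so every tail of $e(f)$ has supremum $\max f$ and infimum $\min f$.

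So $e$ is a partial embedding. Thus $B_n$ satisfies every valid quasiequation in fewer than $n$ variables, but not the valid quasiequation $R_n$. This proves the first statement of Theorem 2. The second follows by taking $n$ larger than the number of variables in any of the finitely many axioms. ∎

## 5. Remarks

**Why the two theorems use different quasiequations.** In the full signature, every $Q_N$ is derivable from one finite sound system. Take the lattice axioms, the equations saying that $h$ and $s$ preserve $\wedge$ and $\vee$, and the rule $sy=y\Rightarrow hy=y$. Assume the premises of $Q_N$, and put
$$a=\bigwedge_{i<N}s^ix,\qquad b=\bigvee_{i<N}s^ix.$$
From $s^Nx=x$ we get $sa=a$ and $sb=b$. The rule and the remaining premises then give $a=ha=hx=hb=b$. Since $a\le x\le b$, we get $x=a$, and so $sx=x$.

**Smaller classes of models.** Both proofs use soundness of the axioms only in $\{0,1\}^\omega$. So Theorem 1 holds for sequences over any fixed set with at least two elements. Likewise, Theorem 2 remains true if the lattices are required to be complete, distributive or finite, or the maps $F$ to be continuous.
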